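\documentclass[aip,amsmath,amssymb,reprint]{revtex4-2}

\usepackage{bm}
\usepackage{mathptmx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\def\ve{\varepsilon}
\def\x{\bm{x}}
\def\T{\mathcal{T}}
\def\md{\mathrm{d}}
\def\Var{\mathrm{Var}}

\begin{document}

\title{Attainable correlations between the first-reaction time and the boundary local time in media with inert obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which correlations between the first-reaction time of a diffusing particle and its acquired boundary local time can be produced by inert obstacles, when the container and the target are prescribed. For a fixed starting point, a joint distribution can be approached if and only if the reaction time is stochastically increasing in the local time. Disjoint balls suffice for this purpose, as do identical disks on a square lattice in the plane. For a uniform start on the target, a positive dependence $C_q$ of the correlation coefficient on the reactivity $q$ can be approached if and only if $C_q^{-2}-1$ is a complete Bernstein function. For a uniform start in the volume, the coefficient decays at most as $1/q$ and grows at most as $q^2$, and every curve that obeys these two bounds can be reproduced within a universal factor. The correlation may then oscillate any number of times between values close to $0$ and $1$. The results are proved by explicit constructions in any dimension $d\ge2$.
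\end{abstract}

\maketitle

\section{Introduction}

The kinetics of a diffusion-controlled reaction depends both on the geometry of the medium and on the chemistry of the target \cite{Redner,Benichou14,Collins49}. The encounter-based approach separates these two factors \cite{Grebenkov20}. Geometry enters through the boundary local time (BLT) $\ell_t$, which measures the contact of the particle with the target $\Gamma$ up to time $t$, or equivalently through the first-crossing times
\begin{equation}
\T_\ell=\inf\{t>0:\ell_t>\ell\}.
\end{equation}
Chemistry enters through an independent threshold $\hat\ell$ with a density $\psi(\ell)$. The first-reaction time (FRT) is $\tau=\T_{\hat\ell}$, and the BLT acquired by that time is $\ell_\tau=\hat\ell$. A constant reactivity $qD$, where $D$ is the diffusion coefficient, is described by $\psi(\ell)=qe^{-q\ell}$.

Ye and Grebenkov \cite{Ye25} showed that, for a start at $\x_0$, the pair $(\ell_\tau,\tau)$ has the density
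\begin{equation} \label{eq:joint}
\mathcal P(\ell,t|\x_0)=\psi(\ell)\,U(\ell,t|\x_0),
\end{equation}
where $U$ is the density of $\T_\ell$. They found that the correlation coefficient $C_q$ of this pair is positive and goes from $1$ at low reactivity to $0$ at high reactivity. They also computed it for rotationally invariant domains and simulated it in packings of inert disks and balls. Subsequent works dealt with bulk decay \cite{Ye26} and time-dependent reactivity \cite{Grebenkov26}.

In all these studies the domain is given. Equation (\ref{eq:joint}) does not tell which kernels $U$ actually occur, and the two limits of $C_q$ say nothing about intermediate reactivities. Accordingly, Ref.~\onlinecite{Ye25} left open whether a desired correlation can be obtained by rearranging inert obstacles.

Related inverse problems use other means of control. One can prescribe a first-passage distribution by a moving barrier \cite{Zucca09} or by time-dependent killing \cite{Ettinger14}; see also Ref.~\onlinecite{Keidar26} for the mean first-passage time. Closer in spirit, Colin de Verdi\`ere prescribed a finite part of the Laplacian spectrum by means of graph-like spaces \cite{CdV87}, and Camar-Eddine and Seppecher identified all limits of heterogeneous conductors in dimensions $d\ge3$ \cite{Camar02}. These works do not address the joint statistics of the FRT and the BLT.

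In this paper, we answer the question of Ref.~\onlinecite{Ye25} for the three starting conditions used there. The container, the target and $D$ are fixed, and only static reflecting obstacles are varied. For a fixed starting point, we find all limits of the joint distribution (\ref{eq:joint}). For a uniform start on the target, we find all limits of the curve $q\mapsto C_q$. For a uniform start in the volume, we describe these curves up to a universal factor and realize an explicit family of them with arbitrary accuracy.

Section \ref{sec:theo} derives the constraints that hold in every domain and states the converse results. Section \ref{sec:constr} proves the converses by constructing the obstacles, and Sec.~\ref{sec:discon} discusses their scope. The convergence estimates are collected in the Appendices.

\section{Theoretical results}
\label{sec:theo}

The container is a bounded connected domain $\Omega_0\subset\mathbb R^d$, $d\ge2$, with a smooth boundary. The target $\Gamma$ is a nonempty open subset of $\partial\Omega_0$ whose rim, if any, is smooth. It can be the whole boundary, a patch, or the surface of an inner body. An \emph{arrangement} of obstacles is a compact set $\mathcal O\subset\Omega_0$ such that $\Omega=\Omega_0\setminus\mathcal O$ is connected and has a Lipschitz boundary. The obstacles thus touch neither the target nor the outer wall, and they isolate no region. The particle performs reflected Brownian motion in $\Omega$ \cite{Bass91}. We choose the time unit so that $D=1$.

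A distribution or a function of $q$ is called \emph{attainable} if it is the limit of the corresponding quantity along a sequence of arrangements. Convergence is weak for distributions and pointwise for functions. The arrangements do not depend on $q$.

For the exponential threshold, we write
\begin{equation}
\tilde H_q(p|\x)=\langle e^{-p\tau}\rangle=1-p\,u(\x).
\end{equation}
The Laplace-transformed survival probability $u$ solves the Robin--Neumann problem \cite{Grebenkov20,Fukushima}, whose weak form is
\begin{subequations} \label{eq:weak}
\begin{align}
a_p(u,v)&=\int_\Omega v\qquad\text{for all }v\in H^1(\Omega),\\
a_p(u,v)&=\int_\Omega(\nabla u\cdot\nabla v+p\,uv)+q\int_\Gamma uv .
\end{align}
\end{subequations}
In the rest of this section, $u$ is taken at $p=0$, where it is the mean FRT, a bounded positive function. We set
\begin{equation}
T_q=\frac1{|\Omega|}\int_\Omega u,\qquad S_q=\frac1{|\Omega|}\int_\Omega u^2 .
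\end{equation}

Differentiating $\langle\tau\rangle=\int_0^\infty\md\ell\,qe^{-q\ell}\langle\T_\ell\rangle$ shows that the covariance of $\tau$ and $\ell_\tau$ equals $-\partial_q\langle\tau\rangle$. Since $\Var\{\ell_\tau\}=q^{-2}$, one has $C_q=-q\partial_q\langle\tau\rangle/\sqrt{\Var\{\tau\}}$ for any starting distribution. The second moment satisfies $a_0(\langle\tau^2\rangle,v)=2\int_\Omega uv$, and the choice $v=u$ shows that its volume average is $2S_q$. For a uniform start in $\Omega$, denoted by $\circ$, we get
\begin{equation} \label{eq:Cvol}
C_q(\circ)=\frac{-q\,\partial_qT_q}{\sqrt{2S_q-T_q^2}}\,.
\end{equation}

We also need the known Steklov expansion of $T_q$ \cite{Grebenkov20,Grebenkov24}. Let $V_k$ be the harmonic functions with $\partial_nV_k=\mu_kV_k$ on $\Gamma$ and $\partial_nV_k=0$ on the rest of the boundary, whose traces form an orthonormal basis of $L^2(\Gamma)$. With respect to $a_0$, they are orthogonal to each other and to all functions vanishing on $\Gamma$, and $a_0(V_k,V_k)=q+\mu_k$. Parseval's identity for $a_0(u,u)=|\Omega|T_q$ gives
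\begin{equation} \label{eq:Steklov}
T_q=T_\infty+\sum_{k\ge0}\frac{w_k}{q+\mu_k},\qquad
w_k=\frac1{|\Omega|}\Bigl(\int_\Omega V_k\Bigr)^2 ,
\end{equation}
where $\mu_0=0$, $w_0=|\Omega|/|\Gamma|$, and $T_\infty>0$ is the volume-averaged mean first-passage time.

Finally, we recall that a \emph{complete Bernstein function} has the form
\begin{equation} \label{eq:CBF}
K(q)=a+bq+\int_0^\infty\frac{q}{q+\mu}\,\nu(\md\mu),
\end{equation}
with $a,b\ge0$ and a positive measure $\nu$ for which the integral converges. The functions $K(q)/q$ are called \emph{Stieltjes functions}; Eq.~(\ref{eq:Steklov}) is an example. We use three standard facts (Ref.~\onlinecite{Schilling}, Chaps.~6 and 7).

(B1) Complete Bernstein functions are exactly the finite pointwise limits of finite sums $\sum_jc_jq/(q+\mu_j)$ with $c_j,\mu_j>0$.

(B2) A positive function $K$ is a complete Bernstein function if and only if $1/K$ is a Stieltjes function.

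(B3) This holds if and only if
\begin{equation} \label{eq:exprep}
\ln K(q)=\gamma+\int_0^\infty\md\mu\,\xi(\mu)\Bigl(\frac{\mu}{1+\mu^2}-\frac1{q+\mu}\Bigr)
\end{equation}
for some real $\gamma$ and some measurable $\xi$ with $0\le\xi\le1$.

\subsection{Fixed starting point}
\label{sec:point}

Fix $\x_0\in\Omega_0$ and consider arrangements that do not cover it. In each of them, $\ell\mapsto\T_\ell$ is a random nondecreasing function. By Helly's theorem, nondecreasing functions from $(0,\infty)$ to $[0,\infty]$ form a compact metrizable space under convergence at continuity points. Any sequence of arrangements therefore has a subsequence along which $\T$ converges in law to a random nondecreasing function $\Theta$. The threshold is independent and has a density, so it is almost surely a continuity point of $\Theta$. Hence
\begin{equation} \label{eq:limitlaw}
(\ell_\tau,\tau)\longrightarrow\bigl(\hat\ell,\Theta(\hat\ell)\bigr)\quad\text{in law}.
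\end{equation}
Our first main result is that geometry imposes no other restriction.

\medskip\noindent\textbf{Result 1.} \emph{Let $\Theta:(0,\infty)\to[0,\infty]$ be any random nondecreasing function, independent of $\hat\ell$.}

\emph{(a) There is a sequence of arrangements along which Eq.~(\ref{eq:limitlaw}) holds simultaneously for all densities $\psi$ such that $\Theta(\hat\ell)$ is almost surely finite.}

\emph{(b) Suppose that $\langle\Theta(\hat\ell)^2\rangle<\infty$ for the exponential threshold at every $q>0$. Then the sequence can be chosen so that the mean and variance of $\tau$ and its covariance with $\ell_\tau$ also converge, for every $q$, to those of the limit.}

\emph{(c) In statement (a), each arrangement can be made of finitely many disjoint balls. For $d=2$, it can be made of identical disjoint disks centered at some sites of a square lattice.}
\medskip

The limits in Eq.~(\ref{eq:limitlaw}) are exactly the distributions with the marginal $\psi$ for which
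\begin{equation} \label{eq:SI}
\mathbb P\{\tau>t\,|\,\ell_\tau=\ell\}\ \text{ is nondecreasing in $\ell$ for all $t$}.
\end{equation}
Indeed, given such a distribution, one takes for $\Theta(\ell)$ the conditional quantile of $\tau$ at a uniformly chosen level. Condition (\ref{eq:SI}), known as positive regression dependence \cite{Lehmann66}, is thus necessary and sufficient for attainability.

For instance, if $\Theta$ does not depend on $\ell$, the FRT has an arbitrary prescribed distribution and is independent of the BLT. If $\Theta(\ell)=Z\ell$ with a random slope $Z>0$, then $C_q=\langle Z\rangle/\sqrt{2\langle Z^2\rangle-\langle Z\rangle^2}$, which can be any constant in $(0,1]$. If $\Theta$ is a deterministic step at $\ell=\lambda$, then $C_q=q\lambda/\sqrt{e^{q\lambda}-1}$ decays exponentially.

\subsection{Uniform start on the target}
\label{sec:target}

For a uniform start on $\Gamma$, the correlation coefficient is $\overline{C_q}=(2\Phi_q-1)^{-1/2}$, where \cite{Ye25}
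\begin{equation} \label{eq:Phi}
\Phi_q=\frac{q|\Gamma|T_q}{|\Omega|}=\frac{q|\Gamma|}{|\Omega|^2}\int_\Omega u .
\end{equation}
Inserting Eq.~(\ref{eq:Steklov}), we obtain
\begin{equation} \label{eq:Cbar}
\frac1{\overline{C_q}^{\,2}}-1=\frac{2|\Gamma|}{|\Omega|}\Bigl(qT_\infty+\sum_{k\ge1}\frac{w_k\,q}{q+\mu_k}\Bigr).
\end{equation}
The right-hand side is a complete Bernstein function, and by (B1) this property passes to the limit. It is also sufficient.

\medskip\noindent\textbf{Result 2.} \emph{A positive function $c(q)$ is attainable as $\overline{C_q}$ if and only if $c(q)^{-2}-1$ is a complete Bernstein function.}
\medskip

This setting is much more rigid than the previous one. According to Eq.~(\ref{eq:Cbar}), $\overline{C_q}$ decreases and $\sqrt q\,\overline{C_q}$ increases in every domain.

\subsection{Uniform start in the volume}
\label{sec:volume}

This is the starting condition of the simulations in Ref.~\onlinecite{Ye25}. Applying (B2) and (B3) to $K=1/T_q$, we find
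\begin{equation} \label{eq:eta}
\eta_q:=-\frac{q\,\partial_qT_q}{T_q}=\int_0^\infty\md\mu\,\frac{q\,\xi(\mu)}{(q+\mu)^2},\qquad 0\le\xi\le1 .
\end{equation}
The kernel $q/(q+\mu)^2$ has unit integral, so $\eta_q\le1$. Since $S_q\ge T_q^2$, Eq.~(\ref{eq:Cvol}) gives
\begin{equation} \label{eq:envelope}
C_q(\circ)=\frac{\langle\tau\rangle}{\sqrt{\Var\{\tau\}}}\;\eta_q\le\eta_q .
\end{equation}

To bound the variation of $C_q(\circ)$ with $q$, we need to control $S_q$. For a bounded function $\zeta$ on $\Gamma$, let $P\zeta$ solve $a_0(P\zeta,v)=q\int_\Gamma\zeta v$ for all $v$. This is the mean value of $\zeta$ at the reaction point. The operator $P$ is positive and $P1=1$, whence $(P\zeta)^2\le P(\zeta^2)$. The choice $v=u$ gives $\int_\Omega P\zeta=q\int_\Gamma\zeta u$. Therefore
\begin{equation}
\int_\Omega(Pu)^2\le q\int_\Gamma u^3\le a_0(u,u^2)=\int_\Omega u^2 ,
\end{equation}
where we used $\nabla u\cdot\nabla(u^2)\ge0$. Differentiating Eq.~(\ref{eq:weak}) shows that $-q\partial_qu=Pu\ge0$. The Cauchy--Schwarz inequality now yields
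\begin{equation} \label{eq:Sslope}
0\le-q\,\partial_q\ln\sqrt{S_q}=\frac{\int_\Omega u\,Pu}{\int_\Omega u^2}\le1 .
\end{equation}

Each term of $-q\partial_qT_q=\sum_kw_kq/(q+\mu_k)^2$ has a logarithmic slope between $-1$ and $1$, and so does the sum. Hence the function $\varphi(q)=-q\partial_qT_q/\sqrt{S_q}$ has the properties
\begin{equation} \label{eq:class}
\begin{gathered}
0<\varphi\le1,\qquad q\varphi(q)\ \text{is nondecreasing},\\
\varphi(q)/q^2\ \text{is nonincreasing}.
\end{gathered}
\end{equation}
The variance $2S_q-T_q^2$ lies between $S_q$ and $2S_q$, so that
\begin{equation} \label{eq:sandwich}
\varphi(q)/\sqrt2\le C_q(\circ)\le\varphi(q).
\end{equation}
In particular, in every domain and for all $q<q'$,
\begin{equation} \label{eq:growth}
\frac1{\sqrt2}\,\frac q{q'}\le\frac{C_{q'}(\circ)}{C_q(\circ)}\le\sqrt2\,\Bigl(\frac{q'}q\Bigr)^2 .
\end{equation}
Both constraints, (\ref{eq:envelope}) and (\ref{eq:sandwich}), have a converse.

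\medskip\noindent\textbf{Result 3.} \emph{(a) For every measurable $\xi$ with $0\le\xi\le1$, the integral in Eq.~(\ref{eq:eta}) is attainable as $C_q(\circ)$.}

\emph{(b) For every function $\varphi$ with the properties (\ref{eq:class}), there is an attainable curve such that $\varphi(q)/33\le C_q(\circ)\le\varphi(q)$ for all $q>0$. In particular, both exponents in Eq.~(\ref{eq:growth}) are optimal.}

\subsection{Example of a nonmonotonic correlation}
\label{sec:example}

Let $\xi$ vanish on an interval $(\mu_-,\mu_+)$ and equal $1$ elsewhere. Result 3(a) gives the attainable curve
\begin{equation} \label{eq:dip}
C_q(\circ)=1-\frac{q(\mu_+-\mu_-)}{(q+\mu_-)(q+\mu_+)}\,.
\end{equation}
It falls from $1$ to $2/(1+\sqrt{\mu_+/\mu_-})$ at $q=\sqrt{\mu_-\mu_+}$ and then returns to $1$.

The underlying medium is a reservoir that sees a small part of the target directly and a large part through a narrow neck. At low $q$, the large part dominates and the process is reaction-limited. At intermediate $q$, the FRT is set by the search for the neck, which is unrelated to the threshold. At higher $q$, the small part takes over, and the process is reaction-limited again.

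More generally, choose any values $c_1,\dots,c_n\in[0,1]$ and reactivities with $q_{j+1}\ge\rho^2q_j$, where $\rho>1$. Setting $\xi=c_j$ on $(q_j/\rho,\rho q_j)$, we get
\begin{equation}
|C_{q_j}(\circ)-c_j|\le\frac2{1+\rho}\qquad(j=1,\dots,n).
\end{equation}
A single arrangement can thus produce any number of nearly complete oscillations. This is consistent with the limits $C_q\to1$ and $C_q\to0$ of Ref.~\onlinecite{Ye25}, which take over outside the designed range of $q$.

\section{Construction of the obstacles}
\label{sec:constr}

We now prove the existence statements of Results 1--3. In each case, we build a network of small chambers and narrow tubes, and fill the rest of the container with an inert solid. The solid is then detached from $\partial\Omega_0$ by a thin gap, which yields an arrangement in the sense of Sec.~\ref{sec:theo}. Section \ref{sec:networks} describes the networks. The next three subsections treat the three starting conditions.

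Several limits will be taken in succession. The quantities $\tilde H_q(p|\x_0)$, $\langle\tau^2\rangle$, $T_q$, $T_q/|\Omega|$ and $S_q$ are monotone in their arguments, and their limits below are continuous. It is thus enough to control them at rational $p$ and $q$, and a diagonal choice merges the successive limits into one sequence. As $T_q$ is convex, its convergence implies that of $\partial_qT_q$. By monotonicity, the convergence is uniform on compact intervals of $q>0$.

\subsection{Description of pore networks}
\label{sec:networks}

Consider a finite forest drawn in $\Omega_0$ with straight non-crossing edges. In each tree, at least one leaf lies on $\Gamma$, and its edge meets $\Gamma$ transversally. Each edge $e$ has a length $L_e$ and a cross-section $\sigma_e>0$. A vertex inside $\Omega_0$ has a volume $m_i\ge0$ and a reactive area $A_i=0$. A leaf on $\Gamma$ has $m_i=0$ and $A_i=\sigma_e/\cos\vartheta_e$, where $\vartheta_e$ is the angle between its edge and the normal.

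The graph version of Eq.~(\ref{eq:weak}) asks for a continuous function $f$ such that $pf-f''=1$ on the edges and
\begin{equation} \label{eq:graph}
(pm_i+qA_i)f_i+\sum_{e\ni i}\sigma_e f'_{e,i}=m_i
\end{equation}
at the vertices. Here $f'_{e,i}$ is the derivative along $e$ at the vertex $i$, directed toward $i$.

Appendices \ref{app:thin} and \ref{app:detach} show that the following quantities of this problem are attainable:

(i) $1-pf$ at an interior vertex $\x_0$, together with its second $p$-derivative at $p=0$, as $\tilde H_q(p|\x_0)$ and $\langle\tau^2\rangle$;

(ii) the averages of $f$ and $f^2$ at $p=0$, weighted by the volumes of vertices and edges, as $T_q$ and $S_q$.

The forest only has to avoid a few auxiliary arcs, fixed in Appendix \ref{app:detach}, which do not disconnect $\Omega_0$. Graph limits of thin domains are classical \cite{Freidlin93,Kuchment03,Exner05} (see also Refs.~\onlinecite{Holcman12,Hsu25}). We give a direct proof because we need reactive ends, pointwise values and moments.

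Next, take any abstract finite tree with conductances $g_{ij}>0$, volumes $m_i\ge0$, and areas $A_i\ge0$ that are not all zero. It can be packed into a vanishing neighborhood of any point of $\Gamma$ (Appendix \ref{app:shrink}). In this limit, Eq.~(\ref{eq:graph}) becomes
\begin{equation} \label{eq:discrete}
(pm_i+qA_i)f_i+\sum_jg_{ij}(f_i-f_j)=m_i ,
\end{equation}
and the edges carry no volume. The root may remain attached to a path of finite edges that approaches $\Gamma$ along the normal. The term $\sigma_ef'_{e,i}$ of the last edge is then kept in the equation for the root.

\subsection{One-way trees}
\label{sec:trees}

To prove Result 1, we show that the function
\begin{equation} \label{eq:goal}
\tilde H_q(p|\x_0)=\int_0^\infty\md\ell\,qe^{-q\ell}\,\bigl\langle e^{-p\Theta(\ell)}\bigr\rangle\qquad(p,q>0)
\end{equation}
is attainable, together with the second moment in case (b).

This is sufficient. The functions $\ell\mapsto\langle e^{-p\T_\ell}\rangle$ are bounded by $1$, and the exponentials span a dense subspace of $L^1(0,\infty)$. One may therefore replace $qe^{-q\ell}$ by $\psi(\ell)e^{-s\ell}$ with any $s>0$. The joint Laplace transforms then converge, which proves (a). In case (b), bounded second moments make $\tau$ and $\tau\ell_\tau$ uniformly integrable, so their means converge too. Statement (c) is deduced from (a) in Appendix \ref{app:balls}.

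We first simplify $\Theta$. Set $\Theta(0)=0$, $\ell^{(n)}=\min\{n,\lfloor n\ell\rfloor/n\}$, and
\begin{equation}
\Theta_n(\ell)=\min\bigl\{n,\lfloor n\Theta(\ell^{(n)})\rfloor/n\bigr\}.
\end{equation}
Then $\Theta_n\le\Theta$, and $\Theta_n\to\Theta$ at continuity points. By dominated convergence, it suffices to treat $\Theta_n$. We may thus assume that $\Theta$ equals one of finitely many staircases $\theta_b$, with probabilities $\pi_b>0$.

Join $\x_0$ to $\Gamma$ by a simple polygonal path, the trunk, whose vertices have zero volume. At its end, attach a tree of the type (\ref{eq:discrete}), which consists of a root and one chain for each staircase. The function $H=1-pf$ satisfies $H''=pH$ on the trunk and
\begin{equation}
(pm_i+qA_i)H_i+\sum_jg_{ij}(H_i-H_j)=qA_i
\end{equation}
on the chains.

We make the motion irreversible by letting the pores widen with the distance from $\x_0$, which creates an entropic drift \cite{Zwanzig92}. If the vertex $i$ is $n$ steps away from $\x_0$, multiply by $M^n$ its volume, its area, and the cross-sections or conductances of the edges to its children. After the equation for $i$ is divided by $M^n$, the term from its parent carries a factor $1/M$.

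As $M\to\infty$, the linear system for the $H_i$ tends to a triangular one. Its coefficients are analytic in $p$, and its diagonal does not vanish for $p\ge0$. The solutions thus converge together with their $p$-derivatives. On the trunk, the limit condition is $H'=0$ at the beginning of each edge, whence
\begin{equation} \label{eq:trunk}
H(\x_0)=H_{\rm root}\prod_{e\in{\rm trunk}}\frac1{\cosh(L_e\sqrt p)}\,.
\end{equation}
In the tree, one gets
\begin{equation} \label{eq:oneway}
H_i=\frac{qA_i+\sum_jg_{ij}H_j}{pm_i+qA_i+\sum_jg_{ij}}\,,
\end{equation}
where $j$ now runs over the children of $i$.

When the trunk is subdivided into ever shorter edges, $\sum_eL_e^2\to0$ and the product in Eq.~(\ref{eq:trunk}) tends to $1$. At the root we set $m=A=0$ and give the conductance $\pi_b$ to the edge leading to chain $b$. Then $H_{\rm root}=\sum_b\pi_bH_b$, where $H_b$ is the value at the first vertex of that chain.

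Inside a chain, all conductances equal $1$. We use two kinds of blocks of $k$ identical vertices, following Erlang's method of stages \cite{Asmussen}. By Eq.~(\ref{eq:oneway}), a block with $m=t/k$ and $A=0$ relates the value $H_{\rm in}$ at its first vertex to the value $H_{\rm out}$ just after it by
\begin{equation} \label{eq:wait}
H_{\rm in}=\frac{H_{\rm out}}{(1+pt/k)^k}\ \longrightarrow\ e^{-pt}H_{\rm out}
\end{equation}
as $k\to\infty$. It takes a time $t$ and adds no BLT. A block with $m=0$ and $A=\lambda/k$ gives
\begin{equation} \label{eq:spend}
1-H_{\rm in}=\frac{1-H_{\rm out}}{(1+q\lambda/k)^k}\ \longrightarrow\ e^{-q\lambda}(1-H_{\rm out}).
\end{equation}
It adds a BLT $\lambda$ and takes no time. The last vertex of the chain has $m=0$ and $A=1$, so that $H=1$ there.

Let the staircase $\theta_b$ equal $t_1+\dots+t_j$ on its $j$th step, of width $\lambda_j$, the last step $J$ being infinite. Arrange the blocks in the order $t_1,\lambda_1,\dots,\lambda_{J-1},t_J$. Then $H_b=H^{(1)}$, where $H^{(J)}=e^{-pt_J}$ and
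\begin{equation}
H^{(j)}=e^{-pt_j}\bigl[1-e^{-q\lambda_j}+e^{-q\lambda_j}H^{(j+1)}\bigr].
\end{equation}
This recursion yields $H_b=\int_0^\infty\md\ell\,qe^{-q\ell-p\theta_b(\ell)}$, and the sum over $b$ gives Eq.~(\ref{eq:goal}). The limits in Eqs.~(\ref{eq:trunk}), (\ref{eq:wait}) and (\ref{eq:spend}) are locally uniform in complex $p$, so the second moment converges as well.

\subsection{Two-chamber cells}
\label{sec:cells}

For Result 2, thin networks are not enough. The quantity $\Phi_q$ involves the full area $|\Gamma|$, so the pores must cover almost the whole target. We tile it with small cells.

Fix $0<\beta<1$, $\mu>0$ and a small $\delta>0$. A cell of size $h$ consists of two boxes that stand on $\Gamma$ at a distance $\delta h$ from each other. Their bases have widths $\beta h$ and $(1-\beta)h$, and sides $h$ in the remaining $d-2$ directions. Their heights are chosen so that each has the volume $h^d/2$. The facing walls are joined by a tube of length $\delta h$ and conductance $\sigma/L=gh^{d-1}$, where $g=\mu\beta(1-\beta)$.

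As $h\to0$, the mean FRT in the cell is described by Eq.~(\ref{eq:discrete}) for two vertices (Appendix \ref{app:cell}). Solving it, we find
\begin{equation} \label{eq:cell}
\frac{q}{h^{d+1}}\int_{\rm cell}u\ \longrightarrow\ \frac{q+4g}{4[q\beta(1-\beta)+g]}=1+\frac{wq}{q+\mu}\,.
\end{equation}
Here $w=1/[4\beta(1-\beta)]-1$ can take any nonnegative value.

Up to a set of small area, $\Gamma$ splits into finitely many nearly flat pieces. On each piece, we place the cells on a grid with gaps of order $\delta h$. Neighboring cells are tilted by an angle $O(h)$ and are thus disjoint for small $h$. Their number $N$ satisfies $Nh^{d-1}=|\Gamma|(1+O(\delta))$, and their total volume is $Nh^d(1+o(1))$.

Take $n$ types of cells with parameters $(w^{(j)},\mu^{(j)})$, in equal proportions. We detach the solid as in Appendix \ref{app:detach}, and then let $h\to0$ and $\delta\to0$. Equations (\ref{eq:Phi}) and (\ref{eq:cell}) give
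\begin{equation}
\frac1{\overline{C_q}^{\,2}}-1=2(\Phi_q-1)\ \longrightarrow\ \frac2n\sum_{j=1}^n\frac{w^{(j)}q}{q+\mu^{(j)}}\,.
\end{equation}
By (B1), such sums approach every complete Bernstein function. This proves Result 2.

\subsection{Star-like reservoirs}
\label{sec:stars}

For Result 3, consider a star whose center has a volume $m$ and no reactive area. Its $j$th leaf has zero volume and the area $mc_j/\mu_j$, and is linked to the center by the conductance $mc_j$. At $p=0$, Eq.~(\ref{eq:discrete}) gives
\begin{equation}
\frac1{f_{\rm center}}=\sum_j\frac{c_j\,q}{q+\mu_j}\,.
\end{equation}
This is the analog of Foster's synthesis of electric circuits \cite{Foster24}. By (B1) and (B2), $f_{\rm center}$ can approach any positive Stieltjes function $F(q)$.

We combine one star with unit volume and mean FRT $F(q)$ with finitely many stars that have a small volume $m$ and mean FRTs $\sqrt{b_k/(2m)}/(q+\mu_k)$, where $b_k,\mu_k>0$. As $m\to0$, these small traps disappear from the mean but not from the variance:
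\begin{equation}
T_q\to F,\qquad 2S_q-T_q^2\to F^2+\sum_k\frac{b_k}{(q+\mu_k)^2}\,.
\end{equation}
The last sum can approach any finite function of the form
\begin{equation} \label{eq:W}
W(q)=\frac a{q^2}+b+\int_0^\infty\frac{\nu(\md\mu)}{(q+\mu)^2}
\end{equation}
with $a,b,\nu\ge0$. According to Eq.~(\ref{eq:Cvol}), all curves
\begin{equation} \label{eq:family}
C_q(\circ)=\frac{-qF'(q)}{\sqrt{F(q)^2+W(q)}}
\end{equation}
are therefore attainable. Taking $W=0$ and $F=1/K$, with $K$ from Eq.~(\ref{eq:exprep}), proves Result 3(a).

For Result 3(b), we use a standard property of quasi-concave functions \cite{Bennett}. Let $r(q)>0$ be such that $qr$ is nondecreasing and $r/q$ is nonincreasing, and put $G(y)=\sqrt y\,r(\sqrt y)$. Then $G(y')\le G(y)(1+y'/y)$ for all $y,y'>0$. The least concave majorant of $G$ thus lies between $G$ and $2G$. Like any nonnegative concave function on $(0,\infty)$, it can be written as $a+by+\int\min(y,\mu^2)\,\nu(\md\mu)$ with $a,b,\nu\ge0$. Define
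\begin{equation} \label{eq:smooth}
\mathcal R[r](q)=\frac aq+bq+\int_0^\infty\frac{q\mu^2}{(q+\mu)^2}\,\nu(\md\mu).
\end{equation}
As $q\mu/(q+\mu)$ lies between $\frac12\min(q,\mu)$ and $\min(q,\mu)$, we have
\begin{equation} \label{eq:smoothbound}
r/4\le\mathcal R[r]\le2r .
\end{equation}

Given $\varphi$ with the properties (\ref{eq:class}), set
\begin{equation}
r=\varphi^{2/3}q^{-1/3},\qquad s=(q\varphi)^{-1/3},
\end{equation}
so that $\varphi=r/s$ and $s^2=1/(qr)$. Since $qr=(q\varphi)^{2/3}$ and $r/q=(\varphi/q^2)^{2/3}$, the bound (\ref{eq:smoothbound}) applies to both $r$ and $1/r$. We choose
\begin{equation}
F(q)=\int_q^\infty\frac{\md x}x\,\mathcal R[r](x),\qquad W(q)=\frac{16}q\,\mathcal R[1/r](q).
\end{equation}
The inequality $\varphi\le1$ gives $r\le q^{-1/3}\le s$, and hence $F\le6q^{-1/3}\le6s$. In particular, $b=0$ in $\mathcal R[r]$, and termwise integration shows that $F$ is a Stieltjes function. The function $W$ has the form (\ref{eq:W}) and obeys $4s^2\le W\le32s^2$. Equation (\ref{eq:family}) now yields
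\begin{equation}
\frac{\varphi}{4\sqrt{68}}\le C_q(\circ)\le\varphi .
\end{equation}
As $4\sqrt{68}<33$, this completes the proof of Result 3.

\section{Discussion and conclusion}
\label{sec:discon}

We have described the correlations between the FRT and the BLT that inert obstacles can produce. The answers do not depend on the container, the target or the dimension, but they depend strongly on the starting condition. From a fixed point, the particle can be guided through a prescribed sequence of pores, and only the monotonicity (\ref{eq:SI}) survives. This is a complete converse to the product formula (\ref{eq:joint}). A uniform start in the volume is the equilibrium state of reflected diffusion. It still allows oscillations, but limits their steepness through Eq.~(\ref{eq:growth}). A uniform start on the target excludes oscillations altogether.

The constraints are also useful for a given medium. Equations (\ref{eq:envelope}) and (\ref{eq:growth}) contain no geometric parameter, so they can serve as tests of simulated or measured correlations. Conversely, the example of Sec.~\ref{sec:example} shows that a correlation growing with the reactivity is compatible with ordinary diffusion and a homogeneous target.

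Several questions remain open. For the uniform start in the volume, we have not identified the exact set of attainable curves, and the factor $33$ is not optimized. For balls and identical disks, we proved convergence of distributions only, since rare trapping between them may affect the moments. Finally, our networks involve widely separated scales, and we have not estimated how many obstacles a given accuracy requires. It would be valuable to know which correlations remain attainable when the number of obstacles or the width of the narrowest passage is limited.

\appendix

\section{Reduction to a graph}

In both Appendices, $\omega\subset\Omega_0$ is a finite union of Lipschitz domains with disjoint closures, each of which touches $\Gamma$ along a window of positive area. Problem (\ref{eq:weak}) is posed in $\omega$, with $\Gamma$ replaced by $\Gamma\cap\partial\omega$. We fix $q>0$ and let $\Lambda$ denote a constant in the Friedrichs inequality
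\begin{equation} \label{eq:Friedrichs}
\int_\omega v^2\le\Lambda\,a_0(v,v),\qquad v\in H^1(\omega).
\end{equation}
For $p\ge-1/(2\Lambda)$, one has $a_p\ge a_0/2$, and $1-pu$ still equals $\langle e^{-p\tau}\rangle$. Convergence of this function in a neighborhood of $p=0$ implies convergence of all moments. The letter $C$ denotes constants that do not depend on the parameter being sent to its limit.

\subsection{Error estimate}
\label{app:error}

Let $\omega$ consist of chambers $B_i$ and straight cylindrical tubes. The chamber $B_i$ has the volume $m_i$ and a window $\Gamma_i\subset\Gamma$ of area $A_i\ge0$. The tube $e$ has the length $L_e$ and the cross-section $\sigma_e$. Its two mouths $\Sigma_{e,i}$ are flat parts of chamber boundaries. Denote by $v_i$ the mean of $v$ over $B_i$, and suppose that
\begin{equation} \label{eq:mixing}
q\int_{\Gamma_i}(v-v_i)^2+\sum_{e\ni i}\frac1{L_e}\int_{\Sigma_{e,i}}(v-v_i)^2\le\ve\int_{B_i}|\nabla v|^2
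\end{equation}
for all $i$ and $v$.

Let $f$ solve Eq.~(\ref{eq:graph}) with these parameters. We regard it as a function on $\omega$ that is constant in each chamber and on each cross-section of a tube. Integrating by parts in the tubes and subtracting Eq.~(\ref{eq:graph}) multiplied by $v_i$, we get
\begin{align}
a_p(f-u,v)={}&\sum_i\sum_{e\ni i}f'_{e,i}\int_{\Sigma_{e,i}}(v-v_i)\nonumber\\
&+q\sum_if_i\int_{\Gamma_i}(v-v_i). \label{eq:residual}
\end{align}
By the Cauchy--Schwarz inequality and Eq.~(\ref{eq:mixing}), the square of the right-hand side does not exceed $\ve E\int_\omega|\nabla v|^2$, where
\begin{equation}
E=\sum_i\sum_{e\ni i}\sigma_eL_e(f'_{e,i})^2+q\sum_iA_if_i^2 .
\end{equation}
Taking $v=f-u$, we obtain for $p\ge-1/(2\Lambda)$
\begin{equation} \label{eq:error}
a_p(u-f,u-f)\le2\ve E .
\end{equation}

\subsection{Thin networks}
\label{app:thin}

We thicken a forest from Sec.~\ref{sec:networks}. The solution of Eq.~(\ref{eq:graph}) and its $p$-derivatives are continuous in the parameters, so we may assume that all interior vertices have $m_i>0$.

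Each interior vertex becomes a convex polyhedron of fixed shape and volume $h^dm_i$. The polyhedron is circumscribed about a ball centered at the vertex and has a face perpendicular to each incident edge. Each edge becomes a tube of cross-section $h^d\sigma_e$, whose radius is of order $h^{d/(d-1)}\ll h$. At a leaf on $\Gamma$, the last piece of the tube, with a length proportional to its radius, is regarded as a chamber. After division by $h^d$, Eq.~(\ref{eq:graph}) for this network tends to the equation for the forest as $h\to0$.

Rescaled to unit size, each chamber converges to a fixed Lipschitz shape through maps whose bi-Lipschitz constants tend to $1$. The trace and Poincar\'e inequalities therefore give
\begin{equation} \label{eq:trace}
h\int_{\partial B_i}(v-v_i)^2+\int_{B_i}(v-v_i)^2\le Ch^2\int_{B_i}|\nabla v|^2 .
\end{equation}
The lengths $L_e$ stay bounded from below, so $\ve=O(h)$.

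We next check that $\Lambda$ can be chosen independently of $h$. At a leaf on $\Gamma$, Eq.~(\ref{eq:mixing}) gives $h^dv_i^2\le Ca_0(v,v)$. The squared difference between the means of $v$ over the two mouths of a tube is at most $Ch^{-d}\int_\omega|\nabla v|^2$. Together with Eq.~(\ref{eq:mixing}), this gives $h^d(v_i-v_j)^2\le Ca_0(v,v)$ for adjacent chambers. Thus $h^dv_i^2\le Ca_0(v,v)$ for all $i$. By Eq.~(\ref{eq:trace}), the integrals of $v^2$ over chambers and mouths obey the same bound. In a tube, integration along the axis yields
\begin{equation} \label{eq:tube}
\int_{\rm tube}v^2\le2L_e\int_{\Sigma_{e,i}}v^2+2L_e^2\int_{\rm tube}|\nabla v|^2 ,
\end{equation}
and Eq.~(\ref{eq:Friedrichs}) follows.

Consequently, there is $p_0>0$ such that, for each $p\ge-p_0$, one has $E=O(h^d)$ and
\begin{equation}
\int_\omega(u-f)^2=O(h^{d+1}).
\end{equation}
Since $|\omega|$ is of order $h^d$, the averages of $u$ and $u^2$ converge to those on the forest. In the chamber centered at $\x_0$, the function $(p-\Delta)(u-f)=1-pf_i$ is bounded. The interior elliptic estimate then gives
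\begin{equation}
|u(\x_0)-f_i|^2\le Ch^{-d}\int_{B_i}(u-f)^2+Ch^4\longrightarrow0 .
\end{equation}
This also holds for small negative $p$, so the moments converge.

\subsection{Shrinking a tree}
\label{app:shrink}

Take an abstract rooted tree. By continuity, we may assume that all $A_i>0$. Number its vertices $i=0,1,\dots$ in depth-first order, and place the vertex $i$ of depth $n_i$ at the point $(i,2^{-n_i})$ of a half-plane. Join it to the horizontal axis by a vertical side edge.

No edges cross. Edges of different depths lie in different horizontal strips. Edges of the same depth with different parents have disjoint horizontal ranges. A vertex numbered between a parent and its child is a descendant of that parent, so its side edge stays below their link. The root is accessible from above, which leaves room for the trunk.

Scale this drawing by $\delta$ and put it in a plane containing the normal to $\Gamma$ at a chosen point, with the side edges ending on $\Gamma$. Give the side edges the cross-sections $A_i$, and the other edges the cross-sections $g_{ij}L_e$. All these edges have volumes $O(\delta)$.

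We solve $pf-f''=1$ on each short edge and eliminate the leaves on $\Gamma$. As $\delta\to0$, the term $\sigma_ef'_{e,i}$ becomes $qA_if_i$ for a side edge and $g_{ij}(f_i-f_j)$ for the others, locally uniformly in complex $p$. The limit system is Eq.~(\ref{eq:discrete}). It is nonsingular for $p\ge0$, so the solutions and their $p$-derivatives converge.

\subsection{Two-chamber cell}
\label{app:cell}

We define the cell of Sec.~\ref{sec:cells} in Cartesian coordinates attached to a tangent plane of $\Gamma$. The flat bottoms of the boxes are replaced by $\Gamma$, which deviates from this plane by $O(h^2)$. The tube is placed at the height $h/4$. The rescaled chambers converge to fixed boxes, uniformly in the position of the cell.

The tube length is now of order $h$, so Eq.~(\ref{eq:trace}) alone does not make $\ve$ small. However, the mouth has the area $g\delta h^d$, which is a fraction $O(h)$ of the chamber surface. Traces of $H^1$ functions belong to $L^\alpha$ for some $\alpha>2$, and H\"older's inequality gives
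\begin{equation}
\int_{\Sigma_{e,i}}(v-v_i)^2\le Ch^{2-2/\alpha}\int_{B_i}|\nabla v|^2 .
\end{equation}
Hence $\ve=O(h^{1-2/\alpha})\to0$.

At $p=0$, the derivative $f'$ is affine in the tube, which implies $E\le6a_0(f,f)$. Equation (\ref{eq:residual}) vanishes for $v=f$, so that $a_0(f,f)=a_0(u,f)=\int f$. Equation (\ref{eq:error}) then gives
\begin{equation}
0\le\int u-\int f=a_0(u-f,u-f)\le12\,\ve\int f .
\end{equation}
The tube volume $O(h^{d+1})$ is negligible. The values $f_i/h$ thus converge to the solution of Eq.~(\ref{eq:discrete}) with $m_1=m_2=1/2$, $A_1=\beta$, $A_2=1-\beta$ and the conductance $g$. This proves Eq.~(\ref{eq:cell}).

\section{From networks to obstacles}

\subsection{Stability under enlargement}
\label{app:stability}

Let $\omega\subset\omega_n\subset\Omega_0$, and let $u$ and $u_n$ be the corresponding solutions of Eq.~(\ref{eq:weak}). We consider two situations.

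(I) One has $p>0$, and there are functions $\chi_n\in H^1(\omega_n)$ with values in $[0,1]$, equal to $1$ on $\omega$, such that
\begin{equation} \label{eq:cutoff}
\bigl|\{\chi_n>0\}\setminus\omega\bigr|+\int_{\omega_n}|\nabla\chi_n|^2\longrightarrow0 .
\end{equation}

(II) One has $|\omega_n\setminus\omega|\to0$, Eq.~(\ref{eq:Friedrichs}) holds in $\omega$ and in all $\omega_n$ with the same $\Lambda$, and $p\ge-1/(2\Lambda)$. Here we set $\chi_n=1$.

We claim that $u_n\to u$ pointwise in $\omega$ in both cases. In case (II), we also claim that $\int_{\omega_n}u_n^k\to\int_\omega u^k$ for $k=1,2$.

The forms are uniformly coercive. Hence $u_n$ is bounded in $H^1(\omega_n)$, and its trace is bounded in $L^2(\Gamma\cap\partial\omega_n)$. Take a smooth function $\zeta$ on $\mathbb R^d$ and a number $\kappa>0$. Multiplying $\zeta$ by $\max\{0,1-j\,\mathrm{dist}(\x,\omega)\}$ with a large $j$ leaves it unchanged in $\omega$ and ensures that
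\begin{equation} \label{eq:smalltrace}
\int_{\Gamma\setminus\partial\omega}\zeta^2\le\kappa .
\end{equation}
Testing the equation for $u_n$ with $\zeta\chi_n$ and using Eq.~(\ref{eq:cutoff}), we find
\begin{equation}
\Bigl|a_p^{\omega}(u_n,\zeta)-\int_\omega\zeta\Bigr|\le C\sqrt\kappa+o(1),
\end{equation}
where the superscript indicates the domain and $C$ does not depend on $\kappa$. Every weak limit of $u_n$ in $H^1(\omega)$ therefore equals $u$. Since $(p-\Delta)(u_n-u)=0$ in $\omega$, the mean value property turns weak convergence into pointwise convergence.

In case (II), $\int_{\omega_n\setminus\omega}|u_n|\to0$ by the Cauchy--Schwarz inequality, which settles $k=1$. For $k=2$, let $\zeta\in H^1(\Omega_0)$ be an extension of $u$, modified as above to satisfy Eq.~(\ref{eq:smalltrace}). Then
\begin{align}
a_p^{\omega_n}(u_n-\zeta,u_n-\zeta)&=\int_{\omega_n}(u_n-2\zeta)+a_p^{\omega_n}(\zeta,\zeta)\nonumber\\
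&\le q\kappa+o(1),
\end{align}
because $a_p^\omega(u,u)=\int_\omega u$. Thus $\int_{\omega_n}(u_n-\zeta)^2\le2\Lambda q\kappa+o(1)$, while $\int_{\omega_n}\zeta^2\to\int_\omega u^2$. As $\kappa$ is arbitrary, the claim follows.

\subsection{Detaching the solid from the walls}
\label{app:detach}

Choose a component of $\partial\Omega_0$ that meets $\Gamma$. Join its reactive part to each of the other components by disjoint smooth arcs in $\Omega_0$, which avoid $\x_0$ and are normal to the boundary at both ends. These arcs do not disconnect $\Omega_0$. All networks are built away from them; in Sec.~\ref{sec:cells}, this excludes an arbitrarily small part of $\Gamma$.

Given a network $\omega$, we first add tubes of vanishing radius around the arcs. Each tube starts on $\Gamma$. Equation (\ref{eq:tube}), written in tubular coordinates, thus gives a Friedrichs constant independent of the radius, and case (II) applies. We fix a small radius and call the enlarged set $\omega'$.

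Next we add the layer of points of $\Omega_0$ within a distance $1/n$ of $\partial\Omega_0$. Each component $\mathcal M$ of $\partial\Omega_0$ has an open patch $Q$ above which this layer lies in $\omega'$ for large $n$. The Poincar\'e inequality on $\mathcal M$ reads
\begin{equation}
\int_{\mathcal M}v^2\le C\int_{\mathcal M}|\nabla v|^2+C\int_Qv^2 .
\end{equation}
Integrating it across the layer, we bound $\int_{\rm layer}v^2$ by $C\int_{\rm layer}|\nabla v|^2+C\int_{\omega'}v^2$. Case (II) therefore applies again.

The resulting domain $\Omega$ is connected. It is Lipschitz because the walls of $\omega'$ cross the inner surface of the layer transversally. Its complement in $\Omega_0$ is compact and is thus an arrangement. The quantities $|\Omega|$, $T_q$, $S_q$, $\tilde H_q(p|\x_0)$ and $\langle\tau^2\rangle$ converge to those of $\omega$, as required in Sec.~\ref{sec:constr}.

\subsection{Balls and identical disks}
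\label{app:balls}

To prove Result 1(c), it suffices to approximate $\tilde H_q(p|\x_0)$, for all $p,q>0$, for a given arrangement $\mathcal O$. We apply case (I) with $\omega=\Omega_0\setminus\mathcal O$.

By Vitali's covering theorem, finitely many disjoint closed balls fill the interior of $\mathcal O$ up to an arbitrarily small volume. Replacing $\mathcal O$ by these balls, we obtain Eq.~(\ref{eq:cutoff}) with $\chi_n=1$.

For $d=2$, take a square lattice of small spacing $b$ and set $\delta=b^6$. Put a disk of radius $(b-\delta)/2$ at each site whose distance from the complement of $\mathcal O$ exceeds $b$. Call a lattice square closed if all four of its corners carry disks. Closed squares lie inside $\mathcal O$. The rest of $\mathcal O$ lies within $3b$ of $\partial\mathcal O$, so its area vanishes as $b\to0$.

Set $\chi=1$ outside the closed squares. In a closed square, set $\chi=0$, except near a side shared with a square that is not closed. There, let $\chi$ decrease linearly from $1$ to $0$ over the distance $\sqrt{b\delta}$ from that side. Over this distance, the gap between the two disks has the width $O(\delta)$, so it contributes $O(\sqrt{\delta/b})$ to $\int|\nabla\chi|^2$. There are $O(b^{-2})$ gaps, and their total contribution is $O(b^{1/2})$. Equation (\ref{eq:cutoff}) thus holds as $b\to0$, which completes the proof of Result 1.

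\end{document}
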